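\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exponents of Generalized More Sums Than Differences Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer, Lazarev, Miller and Zhang showed that either of two inequivalent $k$-fold sum-difference sets of a finite set $A\subset\Z$ can be the larger one. We ask by what power. For $0\le a<b\le k/2$, we prove that the least $\alpha$ such that $|(k-a)A-aA|\le|(k-b)A-bA|^\alpha$ for all $A$ is $1+\Theta((b-a)/k)$. In the opposite direction the least exponent is $1+\Theta((b-a)/\sqrt{bk})$, provided that $a\le b/2$ or $a\ge k/10$. In particular, we find the order of the exponent comparing $kA$ with every other $k$-fold sum-difference set, in both directions.

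We also show that the exponents can be prescribed for all numbers of summands at once, subject to a Lipschitz condition. Thus there is an absolute $c>0$ such that, for every $k$, some set satisfies $|jA+jA|>|jA-jA|^{1+c}$ for all $j\le k$. Finally, we prove that the Gyarmati--Hennecart--Ruzsa version of Pl\"unnecke's inequality for differences is sharp up to the constant in the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set of integers $A$ has a sumset and a difference set,
\[
A+A=\{x+y:x,y\in A\},\qquad A-A=\{x-y:x,y\in A\}.
\]
It is called sum-dominant, or a More Sums Than Differences (MSTD) set, if $|A+A|>|A-A|$. Martin and O'Bryant \cite{MO} showed that a positive proportion of the subsets of a long interval are sum-dominant. Cartesian powers of any one example make $|A+A|/|A-A|$ arbitrarily large, so the extent of the phenomenon is measured by exponents. Freiman and Pigarev \cite{FP} proved that each of the two cardinalities is at most the $4/3$ power of the other. Hennecart, Robert and Yudin \cite{HRY} used lattice points in simplices to obtain $|A-A|>|A+A|^{1.27}$, and Penman and Wells \cite{PW} obtained $|A+A|>|A-A|^{1.03}$. The corresponding problem for the ratios $|A\pm A|/|A|$ was recently settled by Lin and Li \cite{LL}.

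For more summands, Iyer, Lazarev, Miller and Zhang \cite{ILMZ} proved that $|sA-dA|>|s'A-d'A|$ is possible whenever $s+d=s'+d'=k$ and $\{s,d\}\ne\{s',d'\}$. They also constructed $k$-generational sets, meaning that $A,2A,\dots,kA$ are all sum-dominant. Their basic examples have diameter of order $k^2$ and win by one element, which gives an exponent $1+\Theta(1/(k^3\log k))$. Building on Ruzsa \cite{Ru2}, Kravitz \cite{Kr} determined which comparisons are possible when $s+d$ need not equal $s'+d'$, and Pebody \cite{Pe} determined which orderings of several such sets are possible. These two classifications are qualitative. Kravitz \cite[\S1.4.1]{Kr} poses the problem of estimating the best exponents.

\medskip
\emph{Our notation is as follows.}
\begin{itemize}
\item Sets that are added are finite and non-empty, $mA$ is the sum of $m$ copies of $A$, and $0A=\{0\}$.
\item $h_A(s,d)=\log|sA-dA|$. This is symmetric in $s,d$ and non-decreasing in each.
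\item For integers $k\ge2$ and $0\le a,b\le k/2$,
\[
\alpha_k(a,b)=\sup_{A\subset\Z,\ |A|\ge2}\ \frac{\log|(k-a)A-aA|}{\log|(k-b)A-bA|}.
\]
Cartesian powers show that the supremum is approached by arbitrarily large sets.
\item The constants $c,C>0$, and those implied by $\ll$, $\gg$, $\asymp$ and $\Theta$, are absolute.
\end{itemize}

\medskip
We study two questions.
\begin{enumerate}
\item How large is $\alpha_k(a,b)$?
\item Must the exponent by which a $k$-generational set is sum-dominant tend to $1$ in the later generations?
\end{enumerate}
The answer to the first depends on the direction of the comparison.

\begin{thm}[Exponents]\label{thm:main}
There is a $c>0$ such that the following hold for all integers $0\le a<b\le k/2$.
\begin{enumerate}
\item When the set with more sums is to be the larger,
\[
c\,\frac{b-a}{k}\ \le\ \alpha_k(a,b)-1\ \le\ 2\,\frac{b-a}{k}.
\]
\item When the set with more differences is to be the larger,
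\[
c\,\frac{b-a}{\sqrt{bk}}\ \le\ \alpha_k(b,a)-1\ \le\ \min\left\{\frac{b-a}{a},\ 3\sqrt{\frac{b-a}{k}}\right\},
\]
where the first term of the minimum is omitted if $a=0$.
\end{enumerate}
In particular, for $1\le d\le k/2$,
\[
\alpha_k(0,d)=1+\Theta(d/k),\qquad \alpha_k(d,0)=1+\Theta\big(\sqrt{d/k}\big).
\]
\end{thm}

\begin{rek}
Part (1) gives the order of magnitude for all parameters. Part (2) gives it whenever $a/b$ is bounded away from $1$ or $a/k$ is bounded away from $0$. The two bounds in (2) do not match when both $b-a=o(b)$ and $b=o(k)$, and we leave that range open. Our constants are small, and we do not improve the numerical records for $k=2$.
\end{rek}

The lower bound in (1) is a special case of the next theorem, which controls all the exponents together.

\begin{thm}[Simultaneous Comparisons]\label{thm:simul}
There is a $c_0\in(0,1)$ with the following property. Let $f(s,d)$ be real numbers, defined for integers $s,d\ge0$ not both zero, such that
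\begin{equation}\label{eq:lip}
f(s,d)=f(d,s),\qquad f(s,0)=1,\qquad |f(s,d+1)-f(s,d)|\le\frac{c_0}{s+d}.
\end{equation}
Then for every $K$ and $\varepsilon>0$ there is a set $A\subset\Z$ with
\[
\left|\frac{\log|sA-dA|}{\log|(s+d)A|}-f(s,d)\right|<\varepsilon\qquad\text{whenever }1\le s+d\le K.
\]
\end{thm}

Where $s$ and $d$ are comparable, \eqref{eq:lip} is also necessary apart from the value of $c_0$; see Remark \ref{rek:necessary}. The theorem gives a negative answer to the second question.

\begin{cor}[$k$-Generational Sets and Chains]\label{cor:gen}
There is a $c>0$ such that the following hold for every $k$.
\begin{enumerate}
\item Some $A\subset\Z$ satisfies $|jA+jA|>|jA-jA|^{1+c}$ for all $1\le j\le k$.
\item Suppose that the non-negative integers $x_j,y_j,w_j,z_j$ satisfy $x_j+y_j=w_j+z_j=j$ and $\{x_j,y_j\}\ne\{w_j,z_j\}$ for $2\le j\le k$. Then some $A\subset\Z$ satisfies $|x_jA-y_jA|>|w_jA-z_jA|^{1+c/j}$ for all these $j$.
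\end{enumerate}
\end{cor}

By Theorem \ref{thm:main}(1), only the value of $c$ can be improved in either statement.

The construction behind Theorem \ref{thm:main}(2) has another application. Gyarmati, Hennecart and Ruzsa \cite{GHR} proved that if $|A+B|\le K|A|$, then some non-empty $X\subset A$ satisfies
\[
|X-B|\le K\exp\big(2\sqrt{\log K\log|A|}\big)|X|.
\]
Their examples fall short of this by a factor of $\sqrt{\log\log|A|}$ in the exponent. We remove that factor.

\begin{thm}[Pl\"unnecke's Inequality for Differences]\label{thm:ghr}
There is a $c>0$ such that for each $K>1$ there are $A,B\subset\Z$, with $|A|$ arbitrarily large, for which $|A+B|\le K|A|$ and
\[
|X-B|\ge\exp\big(c\sqrt{\log K\log|A|}\big)|X|\qquad\text{for all non-empty }X\subset A.
\]
\end{thm}

\begin{rek}[Sketch of the proofs]
We take $A$ to be a union of pieces. Each piece is large in a private coordinate, so the dominant part of $sA-dA$ comes from using different pieces. For Theorem \ref{thm:simul}, every two pieces also share a coordinate that detects their relative sign. One wrong sign among $k$ summands then causes a loss in about $k$ of the $\binom k2$ shared coordinates. This accounts for the order $1/k$.

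The order $1/\sqrt k$ needs a set that grows $m$ times as fast when another set is subtracted as when it is added, with $m\asymp\sqrt k$. The simplices of \cite{HRY,GHR} spend about $m\log m$ units of logarithmic size to achieve this. Our main new tool, Lemma \ref{lem:onesided}, uses a binary tree to reduce the cost to $O(m)$.

Base expansion, the digits $\{0,1,3\}$ in base $7$, and unions of sets lying in different coordinates are standard devices; see \cite{Ru1} for background, and \cite{FKZ} for related constructions comparing $|hA|$ with $|hB|$.
\end{rek}

In \S\ref{sec:upper} we deduce the upper bounds from two known inequalities. The two constructions are in \S\ref{sec:tech}, and later sections use only their statements. We prove Theorem \ref{thm:simul}, Corollary \ref{cor:gen} and Theorem \ref{thm:main}(1) in \S\ref{sec:simul}, and Theorem \ref{thm:main}(2) in \S\ref{sec:diff}. Theorem \ref{thm:ghr} is proved in Appendix \ref{sec:ghr}.

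\section{Upper Bounds}\label{sec:upper}

We use two results on finite non-empty sets of integers. The first is Ruzsa's triangle inequality (see \cite{Ru1}), in the form
\begin{equation}\label{eq:triangle}
|P-Q|\,|Z|\le|P+Z|\,|Q+Z|.
\end{equation}
The second is the submultiplicativity theorem of Gyarmati, Matolcsi and Ruzsa \cite{GMR}: for $s\ge1$,
\begin{equation}\label{eq:gmr}
|A_1+\cdots+A_{s+1}|^{s}\le\prod_{i=1}^{s+1}\Big|\sum_{j\ne i}A_j\Big|.
\end{equation}

\begin{lem}\label{lem:growth}
If $s'\ge s\ge1$ and $d\ge0$, then $h_A(s',d)\le\frac{s'}{s}h_A(s,d)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:gmr} with $A_1=\cdots=A_s=A$ and $A_{s+1}=A-dA$. This gives
\[
s\,h_A(s+1,d)\le s\,h_A(s,d)+h_A(s,0)\le(s+1)h_A(s,d),
\]
and we iterate.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Write $h=h_A$ and $r=b-a$. As $k-b\ge k/2$, Lemma \ref{lem:growth} gives
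\[
h(k-a,a)\le\frac{k-a}{k-b}\,h(k-b,a)\le\Big(1+\frac{2r}{k}\Big)h(k-b,b).
\]
If $a\ge1$, the same lemma in the second variable gives
\[
h(k-b,b)\le\frac ba\,h(k-b,a)\le\frac ba\,h(k-a,a).
\]
Finally, put $s=k-a$ and $j=\lceil\sqrt{rs}\,\rceil$, so that $r\le j\le s$ and $j-r\le\sqrt{rs}$. Apply \eqref{eq:triangle} with $P=(k-b)A-aA$, $Q=rA$ and $Z=jA$, and then Lemma \ref{lem:growth}:
\begin{align*}
h(k-b,b)&\le h(s+j-r,a)+h(j+r,0)-h(j,0)\\
&\le\Big(1+\frac{j-r}{s}\Big)h(s,a)+\frac rj\,h(j,0)\ \le\ \Big(1+2\sqrt{r/s}\Big)h(s,a).
\end{align*}
Since $s\ge k/2$, we have $2\sqrt{r/s}\le3\sqrt{r/k}$.
\end{proof}

\begin{rek}\label{rek:necessary}
For $|A|\ge2$ let $f_A(s,d)=h_A(s,d)/h_A(s+d,0)$. The last bound shows that $f_A\le4$. If $d\ge1$, then by Lemma \ref{lem:growth}, increasing $d$ by one multiplies the numerator and the denominator by factors between $1$ and $1+1/d$. Hence $|f_A(s,d+1)-f_A(s,d)|\le4/d$ for every such $A$.
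\end{rek}

\section{Technical Constructions}\label{sec:tech}

\subsection{Base expansion and unions}

The homomorphism $x\mapsto\sum_i x_iM^i$ from $\Z^D$ to $\Z$ is injective on any given finite set once $M$ is large. Each of our theorems concerns finitely many sumsets, so we may construct our sets in any $\Z^D$.

Call a function $h(s,d)$ of two non-negative integers \emph{attainable} if, for all $K$ and $\varepsilon>0$, there are a set $A$ in some $\Z^D$ and a real $t>0$ with $|h_A(s,d)/t-h(s,d)|<\varepsilon$ whenever $s+d\le K$. Pointwise limits of attainable functions are attainable. So are positive linear combinations, because $h_{A^p\times B^q}=ph_A+qh_B$ for Cartesian powers.

Our sets $A$ will depend on a parameter $t\to\infty$, with all other parameters fixed, and will be unions of a fixed number of \emph{pieces}. A \emph{configuration} of type $(s,d)$ is a signed sum of pieces, repetitions allowed, with $s$ plus signs and $d$ minus signs. The set $sA-dA$ is the union of these, so
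\begin{equation}\label{eq:max}
h_A(s,d)=\max\big\{\log|\Sigma|:\Sigma\text{ a configuration of type }(s,d)\big\}+o(t).
\end{equation}
For $w\ge0$ let $I(w)$ be the set of integers between $0$ and $e^{wt}$. A signed sum of $I(w_1),\dots,I(w_r)$ has logarithmic size $t\max_iw_i+o(t)$.

\subsection{Labelled pieces}

Let $U_t$ be the set of integers in $[0,7^t)$ whose base $7$ digits lie in $\{0,1,3\}$. For fixed $p,q\ge0$,
\begin{equation}\label{eq:digits}
\lim_{t\to\infty}\frac{\log|pU_t-qU_t|}{t}=
\begin{cases}
0&\text{if }p+q=0,\\
\log3&\text{if }p+q=1,\\
\log6&\text{if }\{p,q\}=\{0,2\},\\
\log7&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, the sums of two digits are $0,1,2,3,4,6$, the differences are $-3,\dots,3$, and the sums of three digits include $0,\dots,6$. In the last case the matching upper bound is $|pU_t-qU_t|\le(p+q)7^t$.

Put $\eta=\frac14\log\frac76<0.04$. For an integer $k\ge1$ define
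\[
g_k(n)=\begin{cases}
5kn+\binom n2\log7+n(k-n)\log3&\text{if }0\le n\le k,\\
g_k(k)+4k\min(n-k,k)&\text{if }n>k.
\end{cases}
\]
For $n<k$, the increment $g_k(n+1)-g_k(n)$ is $5k+n\log7+(k-2n-1)\log3$. Thus the increment lies between $4k$ and $7k$ for all $n<2k$, and it is zero for $n\ge2k$.

\begin{lem}\label{lem:labels}
Let $\rho(s,d)$ be symmetric, vanish for $s+d\ge k$, and satisfy
\[
0\le\rho(s,d)-\rho(s,d+1)\le\eta\qquad(s,d\ge0).
\]
Then $g_k(s+d)+(s+d)\rho(s,d)$ is attainable.
\end{lem}

\begin{proof}
Note that $0\le\rho\le\eta k$. A \emph{label} is a pair $\lambda=(\lambda_1,\lambda_2)$ of non-negative integers with $1\le|\lambda|\le k$, where $|\lambda|=\lambda_1+\lambda_2$. For $1\le i\le|\lambda|$, put $\epsilon_i(\lambda)=1$ if $i\le\lambda_1$ and $\epsilon_i(\lambda)=-1$ otherwise. Let $\Xi$ be the set of all functions from labels to $\{\pm1\}$. Let $t$ run through multiples of $|\Xi|$, and put $U=U_{t/|\Xi|}$.

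We use coordinates $u_i,v_i$ for $1\le i\le k$, and $w_{ij\xi}$ for $1\le i<j\le k$ and $\xi\in\Xi$. The set $A$ is the union of the following pieces. Each is a Cartesian product, with factor $\{0\}$ in every coordinate not mentioned.
\begin{itemize}
\item For each label $\lambda$ and $1\le i\le|\lambda|$, the piece $P_{i,\lambda}$ has factor $I(5k)$ in $u_i$ and $I(\rho(\lambda))$ in $v_i$. It has factor $\xi(\lambda)\epsilon_i(\lambda)U$ in $w_{ij\xi}$ for $j>i$, and $-\xi(\lambda)\epsilon_i(\lambda)U$ in $w_{ji\xi}$ for $j<i$. We say that it occupies \emph{slot} $i$.
\item For $1\le i\le k$, the piece $Q_i$ has factor $I(4k)$ in $v_i$.
\end{itemize}
The \emph{value} of a configuration $\Sigma$ is $\lim t^{-1}\log|\Sigma|$. It is a sum of contributions from the coordinates, none of which decreases when a summand is added. By \eqref{eq:max}, we must show that the largest value of type $(s,d)$ is $g_k(n)+n\rho(s,d)$, where $n=s+d\ge1$.

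\medskip
\noindent\emph{Step 1: If $n\le2k$, an optimal configuration repeats no slot and no $Q_i$, and it uses some $Q_i$ only if all slots are occupied.}

Deleting a summand from a repeated slot loses at most $\eta k+k\log7<2k$. Deleting a copy of $Q_i$ loses at most $4k$, and loses nothing if $Q_i$ is repeated. With either sign, filling an empty slot gains at least $5k$, and inserting an absent $Q_i$ gains at least $4k-\eta k>3k$. If there is a repetition, then some slot or some $Q_i$ is unused. So any violation allows an exchange that keeps the type and increases the value.

\medskip
\noindent\emph{Step 2: The case $n\le k$.}

By Step 1 we need only consider $n$ summands $\pm P_{i,\lambda}$ in distinct slots. Call two summands $\sigma P_{i,\lambda}$ and $\sigma'P_{j,\lambda'}$ \emph{equivalent} if $\lambda=\lambda'$ and $\sigma\epsilon_i(\lambda)=\sigma'\epsilon_j(\lambda)$. Let $n_C$ be the size of an equivalence class $C$.

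Suppose that slots $i<j$ are both occupied. If their summands are equivalent, every coordinate $w_{ij\xi}$ contains $U-U$, and by \eqref{eq:digits} these coordinates contribute $\log7$ in total. If not, at least half of them contain $\pm(U+U)$, and the total is at most $\log7-2\eta$. There are $\frac12\sum_Cn_C(n-n_C)$ inequivalent pairs. A pair with just one occupied slot contributes $\log3$. Hence the $u$ and $w$ coordinates contribute at most
\begin{equation}\label{eq:penalty}
g_k(n)-\eta\sum_Cn_C(n-n_C).
\end{equation}

Suppose that the class $C$ has label $\lambda$, with $s_C$ plus signs and $d_C$ minus signs. Then $(s_C,d_C)$ is coordinatewise at most $(\lambda_1,\lambda_2)$ or $(\lambda_2,\lambda_1)$, and it is also at most $(s,d)$. Therefore
\[
\rho(\lambda)\le\rho(s_C,d_C)\le\rho(s,d)+\eta(n-n_C).
\]
So the $v$ coordinates contribute at most $n\rho(s,d)+\eta\sum_Cn_C(n-n_C)$. Adding \eqref{eq:penalty} gives the upper bound $g_k(n)+n\rho(s,d)$. The configuration $\sum_{i\le n}\epsilon_i(\lambda)P_{i,\lambda}$ with $\lambda=(s,d)$ attains it.

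\medskip
\noindent\emph{Step 3: The case $n>k$.}

If $n\le2k$, an optimal configuration has one summand in each slot, together with $n-k$ of the $Q_i$. The former have value at most $g_k(k)$ by Step 2, and each $Q_i$ adds at most $4k$. For equality, take a label $\lambda\le(s,d)$ with $|\lambda|=k$, so that $\rho(\lambda)=0$. Then add $Q_1,\dots,Q_{n-k}$, with the remaining signs, to $\sum_i\epsilon_i(\lambda)P_{i,\lambda}$. At $n=2k$ every coordinate has reached its largest possible contribution, so the value is constant from then on.
\end{proof}

\subsection{A one-sided function on a cyclic group}

We next construct a function that can rise only slightly along each of a set of steps, although from many points it falls sharply along one of them. The group must be small for our bounds to have the right order. It must also be cyclic, so that little is lost in passing to the integers.

\begin{lem}\label{lem:onesided}
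There is an absolute constant $\delta\in(0,1)$ with the following property. For every power of two $m\ge4$ there are $N\le2^{12m}$, a set $Y\subset\Z/N\Z$ and a function $F:\Z/N\Z\to[0,1]$ such that
\begin{enumerate}
\item $F(x+y)\le F(x)+1/m$ for all $x\in\Z/N\Z$ and $y\in Y$;
\item there are at least $N/6$ disjoint pairs $\{x,x+y\}$ with $y\in Y$ and $F(x+y)\le F(x)-\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=2^J$, and for $0\le j\le J$ put
\[
L_j=2^{9+\lfloor\min(j,J-j)/3\rfloor},\qquad q_j=2^jL_j.
\]
Then $q_j$ divides $q_{j+1}$. With the absolute constant $\sigma^2=2^{18}\sum_{i\ge0}2^{-i/3}$, we have
\begin{equation}\label{eq:L}
\sum_j\frac8{L_j}\le\frac{96}{512}<\frac14,\qquad\sum_j2^{j-J}L_j^2\le\sigma^2,\qquad q_j\le2^{9+2j}.
\end{equation}
A \emph{block} of level $j$ is a set $\{(i-1)2^j+1,\dots,i2^j\}\subset\{1,\dots,m\}$. The \emph{root} is the block of level $J$. A block $B$ of positive level has a left half $B'$ and a right half $B''$. For $z\in\R^m$ let $S_B(z)=\sum_{i\in B}z_i$.

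\medskip
\noindent\emph{Step 1: A function on $\R^m$.}

Let $\psi_j(x)=\operatorname{dist}(x,L_j\Z)-L_j/4$. This function has period $L_j$, mean zero and slopes $\pm1$, with break points at $\frac12L_j\Z$. Put $T_{\{i\}}(z)=z_i$. For a block $B$ of level $j+1$, put
\begin{equation}\label{eq:T}
\Delta_B=T_{B'}-T_{B''},\qquad T_B=\frac{T_{B'}+T_{B''}+\psi_j(\Delta_B)}2.
\end{equation}
The function $T_B$ is non-decreasing in each of $T_{B'}$ and $T_{B''}$, and adding a constant to both adds that constant to $T_B$. By induction, $T_B$ is non-decreasing in every $z_i$, and adding a constant to all the $z_i$ adds that constant to $T_B$. Consequently, adding a vector $y\in[0,2]^m$ to $z$ increases each $T_B$ by an amount between $0$ and $2$, and changes each $\Delta_B$ by at most $2$.

Let $T$ be the function attached to the root. Unwinding \eqref{eq:T} gives
\begin{equation}\label{eq:F0}
F_0(z):=\frac1m\sum_{i=1}^mz_i-T(z)=-\sum_{j=0}^{J-1}2^{j-J}\sum_{B\text{ of level }j+1}\psi_j(\Delta_B(z)).
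\end{equation}

Given $z$, descend from the root as follows. From a block $B$ of level $j+1$, go to $B'$ if the right derivative of $\psi_j$ at $\Delta_B(z)$ is $1$, and to $B''$ otherwise. The path ends at a singleton $\{\ell(z)\}$. Call $z$ \emph{good} if, at every step of this path, $\Delta_B(z)$ is at distance more than $2$ from $\frac12L_j\Z$. Between consecutive break points, $T_B$ equals the function attached to the chosen half plus a constant. So if $z$ is good and $y\in[0,2]^m$, then
\begin{equation}\label{eq:leader}
\ell(z+y)=\ell(z),\qquad T(z+y)=T(z)+y_{\ell(z)}.
\end{equation}

\medskip
\noindent\emph{Step 2: Passing to a torus.}

Let $\Lambda$ be the lattice of all $\lambda\in\R^m$ such that $S_B(\lambda)\in q_j\Z$ for every $j$ and every block $B$ of level $j$. For $\lambda\in\Lambda$ we have $T_B(z+\lambda)=T_B(z)+S_B(\lambda)/|B|$. This follows by induction: if it holds at level $j$, then at level $j+1$ the quantity $\Delta_B$ changes by $(S_{B'}(\lambda)-S_{B''}(\lambda))/2^j\in L_j\Z$. Thus $F_0$, $\ell$ and goodness are well defined on $\R^m/\Lambda$.

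Take $z$ uniformly at random in this torus. For $B$ of level $j+1$, let $\omega_B=(S_{B'}-S_{B''})/q_j$. These linear forms are mutually orthogonal and take integer values on $\Lambda$. So their values modulo $1$ are independent and uniform. By induction on the level, $\Delta_B/L_j-\omega_B$ depends only on the values modulo $1$ of the forms attached to proper sub-blocks of $B$. Exposing the blocks in order of increasing level, we see that the variables $\Delta_B/L_j$ modulo $1$ are also independent and uniform.

The block that the path visits at level $j+1$ is determined by the variables of higher level. Hence, by \eqref{eq:L}, $z$ fails to be good with probability at most $\sum_j8/L_j<1/4$. The terms of \eqref{eq:F0} are independent with mean zero, so $\E F_0^2\le\sum_j2^{j-J}L_j^2\le\sigma^2$. By Chebyshev's inequality, the set
\[
\mathcal G=\{z\in\R^m/\Lambda:\ z\text{ is good and }|F_0(z)|\le2\sigma\}
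\]
has measure at least $1/2$.

\medskip
\noindent\emph{Step 3: A cyclic subgroup.}

Let $B_i$ be the largest block with right endpoint $i$, let $j_i$ be its level, and put $\chi_i=S_{B_i}/q_{j_i}$. The blocks $B_1,\dots,B_m$ are the root and the left halves. Since $S_{B''}=S_B-S_{B'}$ and $q_j$ divides $q_{j+1}$, downward induction on the level gives
\[
\Lambda=\{z:\chi_1(z),\dots,\chi_m(z)\in\Z\}.
\]
The map $z\mapsto(S_{B_i}(z))_i$ has an integer lower triangular matrix with unit diagonal. Also $\sum_ij_i=m-1$. So $\Lambda$ has covolume $\prod_iq_{j_i}\le2^{11m}$, by \eqref{eq:L}.

Define a matrix $E$ by $(Ez)_i=\chi_{i+1}(z)$ for $i<m$ and $(Ez)_m=0$. Its entries are non-negative. Each index lies in one block of each level, so the column sums are at most $\sum_j1/q_j<1/2$. With $e_1,\dots,e_m$ the standard basis, put
\[
y^{(i)}=(\mathrm{Id}-E)^{-1}e_i=\sum_{r\ge0}E^re_i.
\]
Then $y^{(i)}\ge e_i$ coordinatewise, and the coordinates of $y^{(i)}$ sum to at most $2$. These vectors generate the lattice $\Gamma=\{z:(\mathrm{Id}-E)z\in\Z^m\}$, which contains $\Lambda$. The eigenvalues of $\mathrm{Id}-E$ have modulus less than $2$, so
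\[
N:=|\Gamma/\Lambda|=|\det(\mathrm{Id}-E)|\prod_iq_{j_i}\le2^{12m}.
\]

Suppose that $z\in\Gamma$ and that $\chi_1(z),\dots,\chi_i(z)$ are integers, where $i<m$. By triangularity $z_i$ is an integer. So is $z_i-\chi_{i+1}(z)$, and hence so is $\chi_{i+1}(z)$. It follows that the homomorphism $\chi_1:\Gamma\to\R/\Z$ has kernel exactly $\Lambda$. Thus $\Gamma/\Lambda$ is a finite subgroup of the circle, and we may identify it with $\Z/N\Z$.

\medskip
\noindent\emph{Step 4: Conclusion.}

By averaging, some coset $z_0+\Gamma/\Lambda$ has at least $N/2$ points in $\mathcal G$. Let $Y$ be the image of $\{y^{(1)},\dots,y^{(m)}\}$ in $\Gamma/\Lambda$. Put $R=2\sigma+1$, $\delta=1/(4R)$ and
\[
F(x)=\frac12+\frac1{2R}\max\big(-R,\ \min(R,F_0(z_0+x))\big).
\]
As $T$ is non-decreasing, $F_0(z+y^{(i)})\le F_0(z)+2/m$ for all $z$ and $i$. This gives (1).

For $z\in\mathcal G$ put $z^*=z+y^{(\ell(z))}$. By \eqref{eq:leader},
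\[
F_0(z^*)\le F_0(z)+2/m-1\le F_0(z)-1/2.
\]
If $z$ lies in our coset, then $F$ falls by at least $\delta$ along this step, because $|F_0(z)|\le R-1$. The map $z\mapsto z^*$ is injective, since $\ell(z^*)=\ell(z)$. We therefore have at least $N/2$ pairs, each of which meets at most two others. A greedy choice gives (2).
\end{proof}

\section{Simultaneous Comparisons and $k$-Generational Sets}\label{sec:simul}

Lemma \ref{lem:labels} controls the sets with about $k$ summands. We now superpose one copy of it for each dyadic scale.

\begin{proof}[Proof of Theorem \ref{thm:simul}]
In this proof $k$ runs over $2,4,8,\dots$, and $n=s+d$. Write $x_+=\max(x,0)$ and put
\[
g(n)=\sum_kk^{-3/2}\Big(g_k(n)+\frac\eta2\,n(k-n)_+\Big).
\]
The increment of the bracket from $n$ to $n+1$ lies between $3k$ and $8k$ if $n<2k$, and is zero otherwise. Since $g(0)=0$, the series converges and
\begin{equation}\label{eq:g}
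g(n+1)-g(n)\asymp\sum_{k>n/2}k^{-1/2}\asymp(n+1)^{-1/2},\qquad g(n)\asymp\sqrt n.
\end{equation}

If $d\le s$, then \eqref{eq:lip} gives $|f(s,d)-1|\le c_0d/s\le c_0$. By symmetry $|f-1|\le c_0$ everywhere. Define
\[
r(s,d)=\frac{g(n)}n\big(f(s,d)-1\big),\qquad r(0,0)=0.
\]
This function is symmetric and vanishes for $n\le1$. By \eqref{eq:lip} and \eqref{eq:g},
\begin{equation}\label{eq:r}
|r(s,d)|\ll c_0(n+1)^{-1/2},\qquad|r(s,d+1)-r(s,d)|\ll c_0(n+1)^{-3/2}.
\end{equation}

Let $\phi_k$ vanish outside $(k/4,k)$, equal $1$ at $k/2$, and be linear on $[k/4,k/2]$ and on $[k/2,k]$. Its slopes are at most $4/k$ in absolute value, and $\sum_k\phi_k(n)=1$ for $n\ge1$. Put
\[
\rho_k(s,d)=\frac\eta2(k-n)_++k^{3/2}\phi_k(n)\,r(s,d).
\]
This is symmetric and vanishes for $n\ge k$. Suppose that $n<k$, and increase $d$ by one. The first term falls by $\eta/2$. The second changes only if $n+1>k/4$, and then by \eqref{eq:r} the change is $\ll c_0$ in absolute value. We fix $c_0$ so small that this change is at most $\eta/2$. Lemma \ref{lem:labels} then applies to every $\rho_k$. Therefore the function
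\[
\sum_kk^{-3/2}\big(g_k(n)+n\rho_k(s,d)\big)=g(n)+n\,r(s,d)
\]
is attainable. For $n\ge1$ it equals $g(n)f(s,d)$, and its value at $(n,0)$ is $g(n)>0$. Taking ratios proves the theorem.
\end{proof}

The function $\min(s,d)/(s+d)$ changes by at most $1/(s+d+1)$ when $d$ increases by one. So Theorem \ref{thm:simul} applies to both of
\[
f_\pm(s,d)=1\pm c_0\,\frac{\min(s,d)}{s+d}.
\]

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}(1)]
Using $f_-$, we get
\[
\alpha_k(a,b)\ge\frac{1-c_0a/k}{1-c_0b/k}\ge1+c_0\,\frac{b-a}k.\qedhere
\]
\end{proof}

In the same way $f_+$ gives a bound that we need in the next section:
\begin{equation}\label{eq:linear}
\alpha_k(b,a)\ge1+c_0\,\frac{b-a}{2k}\qquad(0\le a<b\le k/2).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:gen}]
For (1), use $f_-$ and note that $f_-(j,j)=1-c_0/2$ for every $j$.

For (2), let $f=1$ except at the following points and their reflections, for $2\le j\le k$. If $x_jy_j\ne0$, put $f(x_j,y_j)=1+c_0/(2j)$. Otherwise $w_jz_j\ne0$, and we put $f(w_j,z_j)=1-c_0/(2j)$. Then \eqref{eq:lip} holds, and $f(x_j,y_j)/f(w_j,z_j)\ge1+c_0/(2j)$.

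In both parts Theorem \ref{thm:simul}, with $K=2k$ and $\varepsilon$ small, gives the claim with $c=c_0/4$.
\end{proof}

\section{Difference-Dominant Sets}\label{sec:diff}

It remains to prove the lower bound in Theorem \ref{thm:main}(2). We first move Lemma \ref{lem:onesided} to the integers.

\subsection{Two weights on the integers}\label{sec:weights}

Let $\delta$ be as in Lemma \ref{lem:onesided}, put $\kappa=\delta/2$, and let $m\ge2/\kappa$ be a power of two. Take $N,Y,F$ from the lemma. Regard $F$ as a periodic function on $\Z$ and $Y$ as a subset of $\{0,\dots,N-1\}$, and adjoin $0$ to $Y$. Define
\[
\Phi(x)=F(x)+\frac{|x|}{mN}.
\]
For all $y\in Y$, all $r\ge0$ and all choices of signs,
\begin{align}
\Phi(x+y)&\le\Phi(x)+2/m,\label{eq:up}\\
\Phi(\pm x_1\pm\cdots\pm x_r)&\le1+\Phi(x_1)+\cdots+\Phi(x_r).\label{eq:subadd}
\end{align}
The pairs in Lemma \ref{lem:onesided}(2) lift to a periodic family of disjoint pairs of integers $\{x,x+y\}$, with $y\in Y$ and
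\begin{equation}\label{eq:down}
\Phi(x+y)\le\Phi(x)-\delta+1/m<\Phi(x)-\kappa.
\end{equation}
We call $x$ the \emph{upper} member and $x+y$ the \emph{lower} member of the pair. At least $mN/6$ of the integers in $[0,mN)$ are upper.

The second weight allows steps from $Y$ at a price of $\kappa$ each:
\[
\Psi(z)=\min\{\Phi(z+y)+\kappa j:\ j\ge0,\ y\in jY\}.
\]
For each $z$ fix a minimizing pair $j(z),y(z)$. For $y\in jY$ we have $\Phi(z+y)\ge|z|/(mN)-j/m$. As $1/m\le\kappa/2$ and $\Psi\le\Phi$,
\begin{equation}\label{eq:Psi}
\frac{|z|}{mN}+\frac\kappa2\,j(z)\ \le\ \Psi(z)\ \le\ \frac{|z|}{mN}+1.
\end{equation}
So $Z=\sum_{z\in\Z}e^{-\Psi(z)}$ lies between $e^{-2}mN$ and $3mN$. Let $\nu(z)=e^{-\Psi(z)}/Z$, and put
\[
\beta=\E_\nu\,j(z),\qquad\theta=\E_\nu\,\Phi(z+y(z)),\qquad\text{so that}\quad\E_\nu\Psi=\theta+\kappa\beta.
\]
By \eqref{eq:Psi}, $j(z)\le2/\kappa$ and $\E_\nu\Psi\ll1$. By \eqref{eq:down}, $j(z)\ge1$ whenever $z$ is upper, so $\beta\ge e^{-2}/18$. In summary,
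\begin{equation}\label{eq:sizes}
\beta\asymp1,\qquad0\le\theta\ll1,\qquad\log Z\le\log(3mN)\ll m.
\end{equation}
We extend $\Phi$ and $\Psi$ to integer vectors by summing over the coordinates.

\subsection{Proof of the lower bound in Theorem \ref{thm:main}(2)}

Let $C_0$ be a large absolute constant. If $k/b\le C_0$, the bound follows from \eqref{eq:linear}. Otherwise let $m$ be the power of two with $\sqrt{k/b}\le m<2\sqrt{k/b}$. Since $C_0$ is large, \S\ref{sec:weights} applies. Put
\[
s=k-b,\qquad\tau=\frac{s\beta}b,\qquad D=\max\Big(\theta+1,\frac{2\tau}m\Big),\qquad W=D+1.
\]
By \eqref{eq:sizes}, $\tau\asymp m^2$ and $W\ll m$. So, again because $C_0$ is large,
\begin{equation}\label{eq:W}
W\le\kappa\tau/2.
\end{equation}

We work in $(\Z^t)^s\times\Z^s$ with $t\to\infty$. Let
\[
X=\{x\in\Z^t:\Phi(x)\le\theta t+t^{2/3}\},\qquad M=\lceil\tau t+t^{2/3}\rceil.
\]
For $1\le i\le s$, the piece $A_i$ has factor $X$ in the $i$-th copy of $\Z^t$, factor $I(W)$ in the $i$-th coordinate of $\Z^s$, and factor $\{0\}$ elsewhere. A \emph{move} is a vector in $(\Z^t)^s$ with one coordinate in $Y$ and all others zero. The piece $A_0$ consists of all sums of $M$ moves, and is zero in $\Z^s$. Let $A=A_0\cup A_1\cup\cdots\cup A_s$, and put
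\[
H=s(W+\log Z+\theta)+\kappa b\tau.
\]

\medskip
\noindent\emph{Claim 1: $h_A(k-b,b)\ge Ht-o(t)$.}

Choose the $st$ coordinates $z_\iota$ of $z\in(\Z^t)^s$ independently according to $\nu$. By Chebyshev's inequality, the following all hold with probability tending to $1$:
\[
(z_\iota+y(z_\iota))_\iota\in X^s,\qquad\sum_\iota j(z_\iota)\le bM,\qquad\Psi(z)\ge(s\theta+\kappa b\tau)t-t^{2/3}.
\]
Here we used $s\beta=b\tau$. Since $0\in Y$, the first two conditions give $z\in X^s-bA_0$. By the third, the probability of each such $z$ is at most $Z^{-st}\exp(-(s\theta+\kappa b\tau)t+t^{2/3})$. Hence
\[
\log|X^s-bA_0|\ge(s\log Z+s\theta+\kappa b\tau)t-o(t).
\]
The configuration $A_1+\cdots+A_s-bA_0$ is the product of this set with $I(W)^s$. This proves the claim.

\medskip
\noindent\emph{Claim 2: $h_A(k-a,a)\le\big(H-\frac12\kappa\tau(b-a)\big)t+o(t)$.}

Take a configuration $\Sigma$ of type $(k-a,a)$. Suppose that it has $p$ summands $+A_0$ and $q\le a$ summands $-A_0$, and that $r$ of the pieces $A_1,\dots,A_s$ are unused. Write the number of summands $\pm A_i$ with $i\ge1$ as $s-r+v$, where $v\ge0$. Exactly $a-q$ of these have a minus sign. There are $k=s+b$ summands in all, so
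\begin{equation}\label{eq:count}
v+p=r+(b-q).
\end{equation}
For all but at most $r+v+(a-q)$ indices $i\ge1$, the piece $A_i$ occurs exactly once, and with a plus sign.

Let $z$ lie in the projection of $\Sigma$ to $(\Z^t)^s$. Then $z=x+y^+-y^-$, where $x$ comes from the summands $\pm A_i$ with $i\ge1$, $y^+$ is a sum of $pM$ moves, and $y^-$ is a sum of $qM$ moves. Applying \eqref{eq:subadd} in the copies of $\Z^t$ with exceptional index gives
\[
\Phi(x)\le\big(\theta(s-r+v)+r+v+a-q\big)t+o(t).
\]
By the definition of $\Psi$ and by \eqref{eq:up},
\[
\Psi(z)\le\Phi(x+y^+)+\kappa qM\le\Phi(x)+\frac{2pM}m+\kappa qM.
\]
For any real $u$, at most $e^uZ^{st}$ vectors $z$ have $\Psi(z)\le u$. The projection of $\Sigma$ to $\Z^s$ has logarithmic size $(s-r)Wt+o(t)$. Combining these bounds, and discarding the term $-\theta r$, we get
\[
\frac{\log|\Sigma|}t-H\le-(W-1)r+(\theta+1)v+\frac{2\tau}m\,p+(a-q)-\kappa\tau(b-q)+o(1).
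\]
By \eqref{eq:count}, the second and third terms sum to at most $Dr+D(b-q)$. Also $W-1=D$ and $a-q\le b-q$. So the right side is at most $-(\kappa\tau-W)(b-q)+o(1)$. The claim now follows from \eqref{eq:W}, the inequality $b-q\ge b-a$, and \eqref{eq:max}.

\medskip
Claim 2 shows in particular that $H>0$, and \eqref{eq:sizes} gives $H\ll km$. Letting $t\to\infty$ in the two claims, we conclude that
\[
\alpha_k(b,a)-1\ \ge\ \frac{\kappa\tau(b-a)}{2H}\ \gg\ \frac{m(b-a)}k\ \ge\ \frac{b-a}{\sqrt{bk}}.
\]
This finishes the proof of Theorem \ref{thm:main}.\hfill$\Box$

\appendix

\section{Pl\"unnecke's Inequality for Differences}\label{sec:ghr}

Here we prove Theorem \ref{thm:ghr}, using the notation of \S\ref{sec:weights}. Put $Z_0=\sum_{x\in\Z}e^{-\Phi(x)}$ and $\mu(x)=e^{-\Phi(x)}/Z_0$. As before, $e^{-2}mN\le Z_0\le3mN$, and the upper integers have total mass at least $e^{-2}/18$. By \eqref{eq:down}, each lower integer has at least $e^\kappa$ times the mass of its partner. So there is an absolute constant $\gamma>0$ such that the mass of the lower integers exceeds that of the upper integers by at least $5\gamma$. Also $\E_\mu e^{\Phi/2}\ll1$.

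Fix $K>1$, let $m\to\infty$ through powers of two, and put
\[
w=\Big\lfloor\frac{m\log K}4\Big\rfloor,\qquad n=\lceil w/\gamma\rceil.
\]
Call $x\in\Z^n$ \emph{typical} if $\Phi(x)\le Cn$ and the number of its lower coordinates exceeds the number of its upper coordinates by at least $4\gamma n$. Take $C$ to be a large absolute constant. By Markov's inequality applied to $e^{\Phi(x)/2}$, and by Hoeffding's inequality, the atypical vectors have $\mu^n$-measure at most $2e^{-cn}$.

\medskip
\noindent\emph{Step 1: The sets.}

For real $u$ let $V_u=\{x\in\Z^n:\Phi(x)\le u\}$. Its size is a right-continuous step function of polynomial growth in $u$, so we may fix $u$ maximizing $e^{-u}|V_u|$. Let $A$ be the set of typical vectors in $V_u$. Let $B$ be the set of vectors in $Y^n$ with at most $w$ non-zero coordinates.

By the pigeonhole principle, some layer $V_v\setminus V_{v-1}$ has measure $\gg1/n$. Hence
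\[
e^{-u}|V_u|\ge e^{-v}|V_v|\gg Z_0^n/n.
\]
Every point of $V_u$ therefore has mass at least $e^{-u}Z_0^{-n}\gg1/(n|V_u|)$. It follows that the proportion of atypical vectors in $V_u$ is $\ll ne^{-cn}$, and so $|A|=(1-o(1))|V_u|$. Moreover $|A|\le e^{Cn}Z_0^n$, whence
\begin{equation}\label{eq:logA}
\log K\log|A|\ll mn\log K\ll w^2.
\end{equation}

\medskip
\noindent\emph{Step 2: Sums.}

By \eqref{eq:up}, $A+B\subset V_{u+2w/m}$. By the choice of $u$, for large $m$ we have
\[
|A+B|\le e^{2w/m}|V_u|\le\sqrt K\,|V_u|\le K|A|.
\]

\medskip
\noindent\emph{Step 3: Differences.}

Let $X\subset A$ be non-empty. Let $X_{p,q}$ be the set of its elements with exactly $p$ lower and $q$ upper coordinates. If this set is non-empty, then $p-(q+w)\ge3\gamma n$, because $w\le\gamma n$.

Join each $x\in X_{p,q}$ to the $\binom pw$ vectors obtained by replacing $w$ of its lower coordinates by their partners. These vectors lie in $X-B$. They have $p-w$ lower and $q+w$ upper coordinates, so different pairs $(p,q)$ give disjoint sets of vectors. Each of them is joined to at most $\binom{q+w}w$ elements of $X_{p,q}$. Since
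\[
\binom pw\Big/\binom{q+w}w\ \ge\ \Big(\frac p{q+w}\Big)^w\ \ge\ (1+3\gamma)^w,
\]
double counting gives $|X-B|\ge(1+3\gamma)^w|X|$. By \eqref{eq:logA}, this is the required bound.

Finally, taking $X$ to be a single point shows that $K|A|\ge|B|\ge(1+3\gamma)^w$, so $|A|\to\infty$. Base expansion carries $A$ and $B$ to the integers, and Theorem \ref{thm:ghr} follows.\hfill$\Box$

\end{document}
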